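\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[part]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\steep}{\mathrm{steep}}
\newcommand{\bounce}{\mathrm{bounce}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Tam}{\mathcal{T}}

\title{The Steep-Bounce Theorem, Two Letters at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

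\begin{document}

\begin{abstract}
The Steep-Bounce Theorem of Ceballos, Fang and M\"uhle matches two families of nested pairs of Dyck paths by an extension of the zeta map. In this article, we give a short proof that works on the paths themselves. We cut the upper path of a bounce pair into blocks, and show that deleting two letters from these blocks obeys the same rule as deleting the top row of a steep pair. The resulting bijection specializes to the zeta map by inspection. We then verify that it is the original bijection, which was defined through left-aligned colorable trees.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The zeta map is a bijection on Dyck paths that relates the two standard combinatorial formulas for the $q,t$-Catalan numbers~\cite{AKOP,Haglund}. While comparing a Hopf algebra of pipe dreams with walks in the quarter plane, Bergeron, Ceballos and Pilaud conjectured that two families of nested pairs of Dyck paths are equinumerous, and suggested that an extension of the zeta map should explain why~\cite[Conjecture~2.2.8]{BCP}. Ceballos, Fang and M\"uhle found such an extension, called $\Gamma$, and thereby settled the conjecture~\cite[Theorems~III and~IV]{CFM}.

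Their proof, the only one we know of, passes from steep pairs to level-marked Dyck paths, then to left-aligned colorable trees (\emph{LAC trees}), and finally to bounce pairs. Each of the last two passages takes two algorithms, together with inductions on the colors showing that the algorithms are well defined and mutually inverse.

\medskip

In this article, we define a map $\Phi$ that goes directly from steep pairs to bounce pairs. It reads a steep pair row by row, and each row adds one north step and one east step to a word divided into blocks. A single observation makes $\Phi$ bijective: \emph{the two letters added last are the final letter of the first block that ends with an east step, and the final letter of the block before it.} We obtain the following result; definitions are given in Section~\ref{sec:pairs}.

\begin{restatable}[The Steep-Bounce Theorem]{maintheorem}{steepbounce}\label{thm:main}
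Let $1\leq r\leq n$. The map $\Phi$ is a bijection from
\begin{itemize}
\item the steep pairs of size $n$ whose steep path has exactly $r$ east steps on the line $y=n$, to
\item the bounce pairs of size $n$ whose bounce path has exactly $r+1$ points on the diagonal.
\end{itemize}
\end{restatable}

Every Dyck path $\mu$ has a canonical steep path $\mu_{\steep}$ above it and a canonical bounce path $\mu_{\bounce}$ below it. On the pairs $(\mu,\mu_{\steep})$, our procedure turns into the usual definition of the zeta map $\zeta$.

\begin{restatable}{maintheorem}{zetamap}\label{thm:zeta}
For every Dyck path $\mu$ of size $n$ we have $\Phi(\mu,\mu_{\steep})=\bigl(\zeta(\mu)_{\bounce},\zeta(\mu)\bigr)$. Every pair $(\nu_{\bounce},\nu)$ of size $n$ arises in this way from exactly one $\mu$.
\end{restatable}

Trees play no role in the proofs of these two theorems. The statements in~\cite{CFM}, however, concern the specific map $\Gamma$, which is composed of two maps $\Xi_{\steep}$ and $\Xi_{\bounce}$ on LAC trees. To recover those statements exactly, we also prove the following.

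\begin{restatable}{maintheorem}{samemap}\label{thm:same}
The maps $\Xi_{\steep}$ and $\Xi_{\bounce}$ are bijections from the LAC trees of size $n$ to the steep pairs and the bounce pairs of size $n$, respectively. The map $\Gamma=\Xi_{\bounce}\circ\Xi_{\steep}^{-1}$ equals $\Phi$.
\end{restatable}

The three proofs use no external results, but several ideas have earlier sources. Matching two families through a common succession rule is the method of generating trees~\cite{CGHK,West}. Our insertion of a new block mirrors the insertion of a new color into a list, by which \cite{CFM} builds a tree from a level-marked path. Reading a path off a tree through numbers of children, as we do for Theorem~\ref{thm:same}, also goes back to~\cite{CFM}; see~\cite{Fang} for the case of the classical zeta map. For that map, Pons~\cite{Pons} gave a description by successive insertions into area sequences. Our contribution is the deletion rule on arbitrary bounce pairs, which makes the intermediate objects unnecessary.

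Part~\ref{part:paths} proves Theorems~\ref{thm:main} and~\ref{thm:zeta}, and Part~\ref{part:trees} proves Theorem~\ref{thm:same}. The article \cite{CFM} also shows that parabolic Tamari lattices are $\nu$-Tamari lattices. That result is independent of the Steep-Bounce Theorem, and its proof was already simplified by Fang, M\"uhle and Novelli~\cite{FMN}. Appendix~\ref{app:tamari} records a condensed version of their argument.

\part{Growing Pairs of Dyck Paths}\label{part:paths}

In the first part, we rewrite steep pairs as sequences of labels and bounce pairs as words divided into blocks. We then show that the labels are instructions for building the words.

\section{Steep Pairs and Bounce Pairs}\label{sec:pairs}

A \emph{Dyck path} of size $n$ goes from $(0,0)$ to $(n,n)$ by steps $N=(0,1)$ and $E=(1,0)$, and never passes below the diagonal $y=x$. We identify paths with words, and write $|B|_{N}$ and $|B|_{E}$ for the numbers of letters $N$ and $E$ in a word $B$.

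A Dyck path is \emph{steep} if any two successive north steps are separated by at most one east step. The \emph{bounce paths} are the paths
\[
\nu_{\alpha}\defs N^{\alpha_{1}}E^{\alpha_{1}}\cdots N^{\alpha_{r}}E^{\alpha_{r}},
\]
where $\alpha=(\alpha_{1},\ldots,\alpha_{r})$ is a composition of $n$. Put $s_{k}\defs\alpha_{1}+\cdots+\alpha_{k}$ for $0\leq k\leq r$, so that $\nu_{\alpha}$ meets the diagonal in the $r+1$ points $(s_{k},s_{k})$.

Consider two Dyck paths of the same size, the first weakly below the second. They form a \emph{steep pair} if the second is steep, and a \emph{bounce pair} if the first is a bounce path.

\subsection{Steep Pairs and Histories}

The \emph{height} of a north step is the value of $y-x$ at its upper end.

\begin{definition}\label{def:history}
We write $(h,r)\to(h',r')$ if
\[
r'\in\{r,r+1\}\qquad\text{and}\qquad 1\leq h'\leq\min(h+1,r').
\]
A \emph{history} of length $n$ is a sequence of pairs of integers
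\[
(0,0)=(h_{0},r_{0})\to(h_{1},r_{1})\to\cdots\to(h_{n},r_{n}).
\]
\end{definition}

\begin{lemma}\label{lem:steep}
Given a steep pair $(\mu_{1},\mu_{2})$, let $h_{i}$ and $r_{i}$ be the heights of the $i$-th north steps of $\mu_{1}$ and $\mu_{2}$. This defines a bijection from steep pairs of size $n$ to histories of length $n$. The two paths end with exactly $h_{n}$ and $r_{n}$ east steps, respectively.
\end{lemma}
\begin{proof}
A path with heights $h_{1},\ldots,h_{n}$ has $h_{i}+1-h_{i+1}$ east steps between its $i$-th and $(i+1)$-st north steps, and $h_{n}$ east steps after the last one. Hence Dyck paths correspond to the sequences with $h_{0}=0$ and $1\leq h_{i+1}\leq h_{i}+1$, and steep paths to those among them whose increments are $0$ or $1$. Finally, $\mu_{1}$ is weakly below $\mu_{2}$ if and only if $h_{i}\leq r_{i}$ for all $i$.
\end{proof}

\subsection{Bounce Pairs and Block Words}

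\begin{definition}\label{def:block}
A \emph{block word} of size $n$ is a sequence $B_{0}\mid B_{1}\mid\cdots\mid B_{r}$ of words, with $n$ letters $N$ and $n$ letters $E$ in total, such that each of $B_{1},\ldots,B_{r}$ begins with $E$ and
\begin{equation}\label{eq:slack}
d_{k}\defs|B_{0}\cdots B_{k-1}|_{N}-|B_{0}\cdots B_{k}|_{E}\;\geq\;0\qquad\text{for }0\leq k\leq r.
\end{equation}
\end{definition}

For $k=0$, condition~\eqref{eq:slack} says that $B_{0}$ contains no $E$. For $k=r$, it says that $B_{r}$ contains no $N$.

\begin{lemma}\label{lem:bounce}
Given a block word, put $\nu=B_{0}B_{1}\cdots B_{r}$ and $\alpha_{k}=|B_{k}|_{E}$ for $1\leq k\leq r$. Sending the block word to $(\nu_{\alpha},\nu)$ defines a bijection from block words of size $n$ to bounce pairs of size $n$. For $k\geq 1$, the block $B_{k}$ starts at the point $(s_{k-1},s_{k}+d_{k})$.
\end{lemma}
\begin{proof}
Fix $\alpha$ and any path $\nu$ from $(0,0)$ to $(n,n)$. Cut $\nu$ in front of its east steps numbered $s_{0}+1,\ldots,s_{r-1}+1$. This is the only factorization $\nu=B_{0}\cdots B_{r}$ in which $B_{0}$ has no $E$, and every other $B_{k}$ begins with $E$ and has $\alpha_{k}$ letters $E$. The starting point of $B_{k}$ is as stated, by the definition of $d_{k}$. The east steps of $\nu_{\alpha}$ numbered $s_{k-1}+1,\ldots,s_{k}$ all lie on the line $y=s_{k}$. Hence $\nu$ is weakly above $\nu_{\alpha}$ if and only if all $d_{k}$ are nonnegative.
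\end{proof}

\section{The Steep-Bounce Theorem}\label{sec:main}

The \emph{label} of a block word $B_{0}\mid\cdots\mid B_{r}$ is $(h,r)$, where $B_{h}$ is the first block that does not end with $N$. Such a block exists, since $B_{r}$ contains no $N$. The only block word of size $0$ is a single empty block, and its label is $(0,0)$. In positive size we have $r\geq 1$, and $d_{1}\geq 0$ forces $B_{0}$ to be nonempty, so that $h\geq 1$.

\begin{construction}\label{constr:word}
Let $W$ be a block word with label $(h,r)$, and let $(h,r)\to(h',r')$.
\begin{enumerate}
\item If $r'=r+1$, insert an empty block after block $h'-1$, and renumber the blocks.
\item Append $N$ to block $h'-1$, and append $E$ to block $h'$.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:word}
Construction~\ref{constr:word} produces a block word with label $(h',r')$. Every block word of positive size is produced in exactly one way.
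\end{proposition}
\begin{proof}
On an arbitrary sequence of words, the two operations preserve both the truth and the failure of~\eqref{eq:slack}. Indeed, appending $N$ to one block and $E$ to the next changes no $d_{k}$. Inserting an empty block after $B_{j}$ keeps all the old numbers $d_{k}$ and adds one more, namely $d_{j}+|B_{j}|_{N}\geq d_{j}$.

The output therefore satisfies~\eqref{eq:slack}, and its blocks of positive index begin with $E$. The blocks before block $h'-1$ are untouched, and they end with $N$ because $h'-1\leq h$. Block $h'-1$ now ends with $N$, and block $h'$ ends with $E$. So the label is $(h',r')$.

Conversely, let $W'$ be a block word of positive size with label $(h',r')$. Then $1\leq h'\leq r'$, block $h'-1$ ends with $N$, and block $h'$ ends with $E$. Delete these two letters, and delete block $h'$ if it has become empty. The result $W$ is the only possible input, since a block word has no empty block of positive index. By the first paragraph, $W$ is a block word. Its label $(h,r)$ satisfies $r'\in\{r,r+1\}$, and $h\geq h'-1$ because the blocks before block $h'-1$ still end with $N$. Thus $(h,r)\to(h',r')$, and the construction takes $W$ to $W'$.
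\end{proof}

We can now define $\Phi$. Given a steep pair, start from the empty block word and apply Construction~\ref{constr:word} along the history of the pair. The image under $\Phi$ is the bounce pair of the final block word.

\steepbounce*
\begin{proof}
By Proposition~\ref{prop:word} and induction on $n$, every block word of size $n$ is built by exactly one history of length $n$, and its label is $(h_{n},r_{n})$. Together with Lemmas~\ref{lem:steep} and~\ref{lem:bounce}, this shows that $\Phi$ is a bijection from steep pairs to bounce pairs. The number $r_{n}$ counts both the final east steps of the steep path and the parts of $\alpha$.
\end{proof}

\begin{example}\label{ex:run}
The steep pair in Figure~\ref{fig:example} has heights $(1,2,1,2,3)$ and $(1,2,2,3,3)$. Its block word grows as follows, with the new letters underlined.
\[
\begin{array}{c@{\qquad}l}
(1,1) & \underline{N}\mid\underline{E}\\
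(2,2) & N\mid E\underline{N}\mid\underline{E}\\
(1,2) & N\underline{N}\mid EN\underline{E}\mid E\\
(2,3) & NN\mid ENE\underline{N}\mid\underline{E}\mid E\\
(3,3) & NN\mid ENEN\mid E\underline{N}\mid E\underline{E}
\end{array}
\]
The image has $\alpha=(2,1,2)$ and $\nu=NNENENENEE$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw[gray!40] (0,0) grid (5,5);
\draw[gray] (0,0)--(5,5);
\draw[line width=3pt,red!40] (0,0)--(0,2)--(2,2)--(2,5)--(5,5);
\draw[thick] (0,0)--(0,2)--(1,2)--(1,4)--(2,4)--(2,5)--(5,5);
\draw[->] (6,2.5)--(8,2.5) node[midway,above]{$\Phi$};
\begin{scope}[xshift=9cm]
\draw[gray!40] (0,0) grid (5,5);
\draw[gray] (0,0)--(5,5);
\draw[line width=3pt,red!40] (0,0)--(0,2)--(2,2)--(2,3)--(3,3)--(3,5)--(5,5);
\draw[thick] (0,0)--(0,2)--(1,2)--(1,3)--(2,3)--(2,4)--(3,4)--(3,5)--(5,5);
\fill (0,2) circle (.14);
\fill (2,4) circle (.14);
\fill (3,5) circle (.14);
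\end{scope}
\end{tikzpicture}
\caption{The two pairs of Example~\ref{ex:run}. Dots separate the blocks.}
\label{fig:example}
\end{figure}

\section{The Zeta Map}\label{sec:zeta}

Let $\mu$ be a Dyck path with heights $h_{1},\ldots,h_{n}$; its area vector is $(h_{1}-1,\ldots,h_{n}-1)$. For $k\geq 0$, read the heights from left to right, write $E$ for each $k$ and $N$ for each $k+1$, and call the resulting word $Z_{k}$. The \emph{zeta map} is given by
\[
\zeta(\mu)\defs Z_{0}Z_{1}Z_{2}\cdots;
\]
see \cite[Proof of Theorem~3.15]{Haglund} or~\cite{Thiel}.

The path $\mu_{\steep}$ is the lowest steep path weakly above $\mu$. Its heights are $r_{i}=\max(h_{1},\ldots,h_{i})$, because this is the least weakly increasing sequence that dominates $(h_{i})$, and its increments are at most $1$. The path $\mu_{\bounce}$ goes north from the origin until it meets the start of an east step of $\mu$, then east until it meets the diagonal, and continues in this way up to $(n,n)$.

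\zetamap*
\begin{proof}
In the history of $(\mu,\mu_{\steep})$, we have $r_{i}=r_{i-1}+1$ only when $h_{i}=r_{i}$. New blocks are thus created only at the right end, and no block ever changes its number. Step $i$ appends $N$ to block $h_{i}-1$ and $E$ to block $h_{i}$, so the final blocks are $B_{k}=Z_{k}$. Hence $\Phi(\mu,\mu_{\steep})=(\nu_{\alpha},\nu)$ with $\nu=\zeta(\mu)$.

Both terms in the definition of $d_{k}$ now count the indices $i$ with $1\leq h_{i}\leq k$, so $d_{k}=0$. By Lemma~\ref{lem:bounce}, an east step of $\nu$ starts at every peak $(s_{k-1},s_{k})$ of $\nu_{\alpha}$. This means that $\nu_{\alpha}=\nu_{\bounce}$. The last assertion holds because $\Phi$ is injective, and there is one pair of each kind for each Dyck path.
\end{proof}

\part{Growing Left-Aligned Colorable Trees}\label{part:trees}

In the second part, we compare $\Phi$ with $\Gamma$. We take only definitions from~\cite{CFM}, and show that histories build LAC trees as well, one leaf at a time.

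\section{LAC Trees and Histories}\label{sec:trees}

Let $T$ be a plane rooted tree with $n$ non-root nodes. We write $p(u)$ for the parent of $u$, and $\deg u$ for its number of children. Nodes are compared in \emph{prefix order}, the order of first visits in a depth-first search from left to right.

Let $\alpha=(\alpha_{1},\ldots,\alpha_{r})$ be a composition of $n$. Give the root the color $0$, and call a node \emph{active} if it is uncolored and its parent is colored. In step $k=1,\ldots,r$, give the color $k$ to the first $\alpha_{k}$ active nodes. If there are always enough of them, then $(T,\alpha)$ is a \emph{LAC tree} of size $n$. The coloring determines $\alpha$, so we regard LAC trees as colored trees.

\begin{lemma}\label{lem:local}
A map $c$ from the nodes of $T$ onto $\{0,\ldots,r\}$ is the coloring of a LAC tree if and only if every non-root node $u$ satisfies the following conditions.
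\begin{enumerate}
\item[(L1)] We have $c(p(u))<c(u)$.
\item[(L2)] No node $v$ after $u$ has $c(p(u))<c(v)<c(u)$.
\end{enumerate}
In that case, the branch $u_{0},u_{1},\ldots,u_{h}$ from the root to the leftmost leaf has $c(u_{i})=i$.
\end{lemma}
\begin{proof}
Condition (L1) is clearly necessary. Assume it, put $\alpha_{k}=|c^{-1}(k)|$, and suppose that the steps before step $k$ agree with $c$. The active nodes are then the nodes $u$ with $c(p(u))<k\leq c(u)$, and they include all of $c^{-1}(k)$. Step $k$ agrees with $c$ if and only if no active node $u$ with $c(u)>k$ precedes a node $v$ with $c(v)=k$. Taken over all $k$, this is (L2).

The nodes $u_{0},\ldots,u_{i}$ come first in prefix order. A color strictly between $c(u_{i-1})$ and $c(u_{i})$ would therefore occur after $u_{i}$, contrary to (L2).
\end{proof}

The \emph{label} of a LAC tree is $(h,r)$, where $h$ is the depth of the leftmost leaf and $r$ is the largest color. The tree with a single node has label $(0,0)$.

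\begin{construction}\label{constr:tree}
Take a LAC tree with label $(h,r)$, and let $(h,r)\to(h',r')$.
\begin{enumerate}
\item If $r'=r+1$, add $1$ to every color that is at least $h'$.
\item Give $u_{h'-1}$ a new leftmost child, of color $h'$.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:tree}
Construction~\ref{constr:tree} produces a LAC tree with label $(h',r')$. Every LAC tree of positive size is produced in exactly one way.
\end{proposition}
\begin{proof}
Conditions (L1) and (L2) depend only on the relative order of the colors, so only the new leaf needs attention. Its color exceeds that of its parent by one, so it satisfies both conditions in the role of $u$. It cannot play the role of $v$ in (L2), since only its ancestors precede it, and they have smaller colors. It is the leftmost leaf, it has depth $h'$, and the colors in use are $0,\ldots,r'$.

Conversely, take a LAC tree of positive size with label $(h',r')$. Its leftmost leaf has color $h'$, so $1\leq h'\leq r'$. Delete this leaf, and if the color $h'$ disappears, subtract $1$ from all larger colors. The result is the only possible input, and it inherits (L1) and (L2). Its label $(h,r)$ has $h\geq h'-1$, because the parent of the deleted leaf stays on the leftmost branch. Thus $(h,r)\to(h',r')$, and the construction restores the given tree.
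\end{proof}

Consequently, every LAC tree is built by exactly one history.

\section{$\Phi$ and $\Gamma$ Coincide}\label{sec:same}

We first recall the two maps of~\cite{CFM}. Let $(T,\alpha)$ be a LAC tree.

To obtain $\Xi_{\steep}(T,\alpha)=(\mu_{1},\mu_{2})$, search $T$ depth-first from \emph{right to left}. The path $\mu_{1}$ records $N$ for each move to a child and $E$ for each return to a parent. For each move to a child, the path $\mu_{2}$ records $N$ if the color of this child has not been met before, and $EN$ otherwise. It is then completed by east steps.

The pair $\Xi_{\bounce}(T,\alpha)=(\nu_{\alpha},\nu)$ is specified by the \emph{valleys} of $\nu$, the points where an east step is followed by a north step. There is one valley for each non-root node $u$ that has children. Suppose that $u$ is the $i$-th among all nodes of color $k$, that $a_{k}$ nodes are active after step $k$, and that the last child of $u$ is the $j$-th of them. The valley is then
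\begin{equation}\label{eq:valley}
(s_{k}-i+1,\;s_{k}+a_{k}-j).
\end{equation}

\samemap*
\begin{proof}
Histories are in bijection with each of the three families. It therefore suffices to show that each map sends a LAC tree to the pair with the same history.

\medskip

The leaf added by Construction~\ref{constr:tree} is the last node reached by the search from right to left. This search thus meets the non-root nodes in their order of creation. The $i$-th of them has depth $h_{i}$, and the first $i$ of them carry $r_{i}$ distinct colors. These two numbers are the heights of the $i$-th north steps of $\mu_{1}$ and $\mu_{2}$, which settles the case of $\Xi_{\steep}$.

\medskip

For $\Xi_{\bounce}$, put $B_{0}=N^{\deg u_{0}}$. For $k\geq 1$, let $B_{k}$ be the product of the words $EN^{\deg v}$ over the nodes $v$ of color $k$, in reverse prefix order. In Construction~\ref{constr:tree}, the new leaf and its parent lie on the leftmost branch, so their factors come last in their blocks. The effect on $B_{0}\mid\cdots\mid B_{r}$ is therefore exactly Construction~\ref{constr:word}. Hence this sequence is the block word with the same history as the tree, and it remains to locate the valleys of $B_{0}\cdots B_{r}$.

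Let $u$ be the $i$-th node of color $k\geq 1$. Its letter $E$ is east step number $s_{k}-i+1$, and it ends in a valley if and only if $u$ has children. Assume that it does. The word $B_{0}\cdots B_{k}$ has $s_{k}+a_{k}$ letters $N$, one for each non-root node that is colored or active after step $k$. Those that follow the letter $E$ of $u$ correspond to the children of the first $i$ nodes of color $k$. To obtain~\eqref{eq:valley}, we must show that these children are the first $j$ active nodes.

By (L1), the subtrees rooted at the nodes of color $k$ are disjoint. So the children of these nodes, all of which are active, appear in the order of their parents. Any other active node $z$ has $c(p(z))<k<c(z)$. It lies in none of these subtrees by (L1), and it comes after all their roots by (L2). Hence it comes after all those children, as required.
\end{proof}

By Theorem~\ref{thm:same}, we may replace $\Phi$ by $\Gamma$ in Theorems~\ref{thm:main} and~\ref{thm:zeta}. This gives \cite[Theorems~III and~IV]{CFM} as stated there.

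\section*{Discussion}

We close with two by-products of the proof.

\medskip
\noindent
{\bf A second statistic.}
Theorem~\ref{thm:main} uses only the second entry of the label. For the first entry, note that $B_{k}$ ends with $N$ if and only if $\nu$ has a north step on the line $x=s_{k}$. So if $\Gamma(\mu_{1},\mu_{2})=(\nu_{\alpha},\nu)$, then the number of final east steps of $\mu_{1}$ is the least $k$ for which $\nu$ has no north step on that line.

\medskip
\noindent
{\bf Walks in the quarter plane.}
The walks that motivated the conjecture in~\cite{BCP} take $2n$ steps from $\{(0,1),(-1,1),(1,-1)\}$, stay in the first quadrant, and lead from the origin to the $x$-axis. They are histories in other coordinates: after its $i$-th upward step, the walk is at $(r_{i}-h_{i},h_{i})$. The walk of a bounce pair can therefore be read backwards from the labels, by deleting two letters at a time.

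\appendix

\section{Parabolic Tamari Lattices}\label{app:tamari}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

This appendix proves \cite[Theorem~II]{CFM}, and is not used above. The code, the overall plan and the choice of a minimal inversion are those of Fang, M\"uhle and Novelli~\cite{FMN}. We only shorten the verifications and replace their recursive decoding by a greedy one.

Fix a composition $\alpha$ of $n$. Its \emph{regions} are the sets $\{s_{k-1}+1,\ldots,s_{k}\}$, and $e(i)$ denotes the largest element of the region of $i$. Let $\Sym_{\alpha}$ be the set of permutations of $\{1,\ldots,n\}$ that increase on each region. A \emph{pattern} of $w\in\Sym_{\alpha}$ is a triple $i<j<k$ from three different regions with $w(k)+1=w(i)<w(j)$. The \emph{parabolic Tamari lattice} $\Tam_{\alpha}$ of~\cite{MW} consists of the permutations in $\Sym_{\alpha}$ without patterns, ordered by inclusion of the sets $\inv(w)=\{(i,k): i<k,\ w(i)>w(k)\}$.

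For the $\nu$-Tamari lattice $\Tam_{\nu}$ of~\cite{PRV}, we use the same description as \cite{CFM} and~\cite{FMN}.

\begin{theorem}[{\cite[Theorem~21]{CPS}}]\label{thm:bracket}
Let $y_{0},\ldots,y_{2n}$ be the $y$-coordinates of the successive lattice points of a Dyck path $\nu$, and let $f_{k}$ be the last index $i$ with $y_{i}=k$. Then $\Tam_{\nu}$ is isomorphic to the componentwise order on the integer vectors $(b_{0},\ldots,b_{2n})$ such that $b_{f_{k}}=k$ for all $k$, $y_{i}\leq b_{i}\leq n$ for all $i$, and $b_{j}\leq b_{i}$ whenever $i\leq j\leq f_{b_{i}}$.
\end{theorem}

Here $j\leq f_{b_{i}}$ means $y_{j}\leq b_{i}$, so the last condition is automatic when $i$ or $j$ is one of the positions $f_{k}$. For $\nu=\nu_{\alpha}$, the $i$-th of the other $n$ positions has $y$-coordinate $e(i)$. Keep only these $n$ entries, and reverse their order within each region. Then $\Tam_{\nu_{\alpha}}$ becomes the componentwise order on the set $\mathcal{C}_{\alpha}$ of integer vectors $(b_{1},\ldots,b_{n})$ such that
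\begin{enumerate}
\item[(C1)] $e(i)\leq b_{i}\leq n$ for all $i$;
\item[(C2)] $b$ is weakly increasing on each region;
\item[(C3)] $b_{j}\leq b_{i}$ whenever $e(i)<e(j)\leq b_{i}$.
\end{enumerate}

\begin{theorem}\label{thm:tamari}
The lattices $\Tam_{\alpha}$ and $\Tam_{\nu_{\alpha}}$ are isomorphic.
\end{theorem}
\begin{proof}
For $w\in\Sym_{\alpha}$, let $b_{i}(w)$ be the largest $m\leq n$ such that $w(j)<w(i)$ for all $e(i)<j\leq m$. We say that $i$ \emph{sees} these positions $j$. The \emph{code} $b(w)$ clearly satisfies (C1) and (C2). It satisfies (C3) because, if $i$ sees the whole region of $j$, then $i$ sees everything that $j$ sees. Moreover, $\inv(w)\subseteq\inv(v)$ implies $b(w)\leq b(v)$. The two claims below complete the proof that the code is an isomorphism from $\Tam_{\alpha}$ to $\mathcal{C}_{\alpha}$.

\medskip

\emph{Every $b\in\mathcal{C}_{\alpha}$ is the code of an element of $\Tam_{\alpha}$.} Choose distinct real numbers $x_{n},\ldots,x_{1}$ in this order. Among the numbers already chosen, place $x_{i}$ immediately above $M_{i}=\max\{x_{j}: e(i)<j\leq b_{i}\}$, where $\max\emptyset=-\infty$. If $i$ and $i+1$ share a region, then $x_{i+1}>M_{i+1}\geq M_{i}$ by (C2), so $x_{i+1}>x_{i}$. The permutation with the same relative order as $x$ thus lies in $\Sym_{\alpha}$.

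Its code is $b$, provided that $x_{b_{i}+1}>x_{i}$ whenever $b_{i}<n$. We prove this by descending induction on $i$. Let $x_{j}$ be the largest number with $e(i)<j\leq b_{i}+1$. If $j\leq b_{i}$, then $j=e(j)$, since $x$ increases on regions. Then (C3) gives $j\leq b_{j}\leq b_{i}$, and the inequality $x_{b_{j}+1}>x_{j}$ contradicts the choice of $j$. So $x_{b_{i}+1}>M_{i}$, and therefore $x_{b_{i}+1}>x_{i}$.

Now choose $w\in\Sym_{\alpha}$ with code $b$ and with as few inversions as possible. If $(i,j,k)$ were a pattern, then $i$ would not see $k$. Exchanging the consecutive values $w(i)$ and $w(k)$ would remove only the inversion $(i,k)$, and would preserve the code. Hence $w\in\Tam_{\alpha}$.

\medskip

\emph{If $w,v\in\Tam_{\alpha}$ and $b(w)\leq b(v)$, then $\inv(w)\subseteq\inv(v)$.} Otherwise, choose $(i,k)\in\inv(w)\setminus\inv(v)$ with $w(i)-w(k)$ minimal. No $j$ between $i$ and $k$ has $w(k)<w(j)<w(i)$, since $(i,j)$ or $(j,k)$ would contradict minimality. Following the values from $w(i)$ down to $w(k)$, we therefore find positions $i'\leq i$ and $k'\geq k$ with $w(k')+1=w(i')\leq w(i)$. Since $w$ has no pattern and increases on the region of $k'$, the position $i'$ sees $k'$ in $w$. It does not see $i$, so $i$ lies in the region of $i'$. Hence $i'$ sees $k$ in $w$, and thus also in $v$. This gives $v(k)<v(i')\leq v(i)$, a contradiction.
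\end{proof}

\begin{remark}
For fixed $\alpha$, Theorem~\ref{thm:same} gives an explicit bijection from the LAC trees $(T,\alpha)$ to the Dyck paths weakly above $\nu_{\alpha}$. M\"uhle and Williams~\cite{MW} constructed explicit bijections between these paths, the elements of $\Tam_{\alpha}$, and the noncrossing $\alpha$-partitions. Composing them yields \cite[Theorem~I]{CFM}.
\end{remark}

\end{document}
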